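\documentclass[11pt,a4paper,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,tikz}
\usepackage[hidelinks]{hyperref}

\newtheorem{Thm}{Theorem}[section]
\newtheorem{Lm}[Thm]{Lemma}
\newtheorem{Cor}[Thm]{Corollary}
\newtheorem{Prop}[Thm]{Proposition}
\newtheorem{IntroThm}{Theorem}
\renewcommand{\theIntroThm}{\Alph{IntroThm}}
\theoremstyle{definition}
\newtheorem{Qst}[Thm]{Question}
\numberwithin{equation}{section}

\newcommand{\A}{\mathcal{A}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\KK}{\mathbb{K}}
\DeclareMathOperator{\OS}{\mathsf{OS}}
\DeclareMathOperator{\reg}{reg}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\rk}{rk}

\title{Koszul Orlik--Solomon Algebras via Deletion and Restriction}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Le, Lowen and McCullough recently answered a question of Shelton and Yuzvinsky by constructing, in each rank $r\ge 3$, a round arrangement over $\QQ$ that is not supersolvable but has a Koszul Orlik--Solomon algebra. We give a short, elementary proof of their theorem. The deletion--restriction sequence yields a criterion for the Koszul property to survive the addition of hyperplanes. The criterion shows that five hyperplanes added to the braid arrangement give an example in every rank $r\geq 3$.
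\end{abstract}

\maketitle

\section{Introduction}

Orlik and Solomon \cite{OS80} described the cohomology of the complement of a complex hyperplane arrangement $\A$ by generators and relations read off from its intersection lattice. The resulting algebra $\OS(\A)$ is Koszul exactly when the complement is a rational $K(\pi,1)$ space \cite{PY99}. The classical source of such arrangements is Stanley's class of supersolvable lattices \cite{Sta72}. For these the defining ideal of $\OS(\A)$ has a quadratic Gr\"obner basis in the usual generators, and this property characterizes them \cite{BZ91,Pee03}. Shelton and Yuzvinsky asked whether there are any other examples.

\begin{Qst}[{\cite[p.~487]{SY97}}]\label{q:SY}
Is every central arrangement with a Koszul Orlik--Solomon algebra supersolvable?
\end{Qst}

The answer is yes for graphic, root ideal and Dirichlet arrangements, among others \cite{SS02,Hul16,Lut19}. The main theorem of Le, Lowen and McCullough \cite{LLM26} says that it is no in general: there are round, hence irreducible, counterexamples over $\QQ$ in all ranks $r\ge3$. We reprove that theorem in the following explicit form.

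\begin{IntroThm}\label{thm:A}
For $r\ge 3$, let $\A_r$ be the central arrangement in $\CC^r$ defined by the forms
\[
x_i\quad(1\le i\le r),\qquad x_i-x_j\quad(1\le i<j\le r)
\]
of the braid arrangement, together with the five forms
\[
x_1+x_2,\qquad x_1+x_3,\qquad x_2+x_3,\qquad x_1-2x_3,\qquad x_2-2x_3.
\]
Then $\A_r$ has rank $r$, is defined over $\QQ$, and is round and irreducible. Its Orlik--Solomon algebra is Koszul over every field, and its intersection lattice is not supersolvable.
\end{IntroThm}

The arrangement $\A_3$ is due to Le, Lowen and McCullough \cite[Example 3.5]{LLM26}. They obtain it, and their examples of higher rank, by truncating a supersolvable submatroid of a Dowling geometry along a modular line. Koszulness passes to the truncation by Theorem~\ref{thm:C} below, whose proof rests on Terao's modular decomposition \cite{Ter86}. They then determine the modular flats of the truncation to exclude supersolvability, and realize it by a generic linear section.

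Our proof needs none of these steps. We build $\A_r$ up from the empty arrangement using one criterion. Here $\B^H$ is the arrangement that $\B$ cuts out on $H$.

\begin{IntroThm}\label{thm:B}
Let $\B\subseteq\A$ be affine arrangements such that
\begin{enumerate}
\item[(i)] the intersection of any two distinct hyperplanes of $\A-\B$ is empty or lies in a hyperplane of $\B$;
\item[(ii)] for each $H\in\A-\B$, the $\OS(\B)$-module $\OS(\B^H)$ has a linear free resolution.
\end{enumerate}
If $\OS(\B)$ is Koszul, then so is $\OS(\A)$.
\end{IntroThm}

Condition (i) is familiar from the description of supersolvable arrangements by Bj\"orner, Edelman and Ziegler \cite[Theorem 4.3]{BEZ90}. There the new hyperplanes raise the rank, and (ii) holds trivially. The useful feature of Theorem~\ref{thm:B} is that the rank need not rise. The Coxeter arrangement of type $B_3$ fibers in several directions, and (ii) can be checked in a different direction for each new hyperplane. Adding fibers of two different projections therefore preserves Koszulness, although the result need not fiber in any direction.

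Deletion and restriction also give a self-contained route to the transfer theorem of \cite{LLM26}, which extends a result of Falk and Proudfoot \cite[Corollary 3.6]{FP02}. We include it for completeness; it plays no part in the proof of Theorem~\ref{thm:A}.

\begin{IntroThm}[\cite{LLM26}]\label{thm:C}
Let $F$ be a nonempty modular flat of a loopless matroid $M$, and let $\overline T_F(M)$ be the complete principal truncation. Then $\OS(M)$ is Koszul if and only if $\OS(M|_F)$ and $\OS(\overline T_F(M))$ are Koszul.
\end{IntroThm}

\subsection*{Roadmap}
Section~\ref{sec:background} recalls the standard facts we use. Section~\ref{sec:three} proves Theorem~\ref{thm:B} and treats $\A_3$, and Section~\ref{sec:braid} completes the proof of Theorem~\ref{thm:A}. Theorem~\ref{thm:C} is proved in Section~\ref{sec:modular}, and Section~\ref{sec:questions} raises a question about smaller examples.

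\section{Background}\label{sec:background}

\subsection{Hyperplane arrangements}
An \textbf{arrangement} is a finite set of affine hyperplanes in $\CC^n$. It is \textbf{central} if they all contain the origin. For an arrangement $\B$ and a hyperplane $H\notin\B$, put
\[
\B^H=\{K\cap H\mid K\in\B,\ K\cap H\ne\varnothing\}.
\]
The \textbf{cone} $\mathbf c\B$ is obtained by homogenizing the equations of $\B$ and adding the hyperplane at infinity.

The defining forms of a central arrangement constitute a matroid, whose lattice of flats is the intersection lattice. A flat $F$ is \textbf{modular} if $\rk F+\rk G=\rk(F\vee G)+\rk(F\cap G)$ for all flats $G$. The lattice is \textbf{supersolvable} if it has a maximal chain of modular flats. Intervals in a supersolvable lattice are supersolvable \cite[Proposition 3.2]{Sta72}. The arrangement is \textbf{round} if it is not the union of two proper flats. The factors of a nontrivial product would be two such flats, so round arrangements are irreducible.

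\subsection{Regularity and Koszul algebras}
Fix a coefficient field $\KK$. Algebras are finite-dimensional and graded-commutative, and are generated in degree $1$ over their degree zero part $\KK$. Modules are finitely generated graded left modules, and $N(-d)_j=N_{j-d}$. A free resolution is \textbf{linear} if its $i$th term is generated in degree $i$ for all $i$. An algebra $R$ is \textbf{Koszul} if $\KK=R/R_+$ has a linear free resolution.

The \textbf{regularity} of an $R$-module $N$ is
\[
\reg_R N=\sup\{j-i\mid \Tor_i^R(\KK,N)_j\ne0\}.
\]
The module $N$ is generated in degrees at most $\reg_RN$. If $N$ has a linear free resolution, then $\reg_R N(-d)\le d$. For an exact sequence $0\to N'\to N\to N''\to0$, the long exact sequence of $\Tor$ gives
\begin{align}
\reg_R N&\le\max(\reg_RN',\ \reg_RN''),\label{eq:middle}\\
\reg_R N'&\le\max(\reg_RN,\ \reg_RN''+1).\label{eq:left}
\end{align}

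\subsection{Orlik--Solomon algebras}
Take the exterior algebra over $\KK$ on generators $e_H$, $H\in\A$. Write $e_S$ for the product of the generators indexed by $S$, and $\partial$ for the graded derivation with $\partial e_H=1$. The \textbf{Orlik--Solomon algebra} $\OS(\A)$ is the quotient by the $e_S$ for sets $S$ with empty intersection and the $\partial e_S$ for dependent sets $S$ with nonempty intersection. For a loopless matroid $M$, the algebra $\OS(M)$ has a generator for each element and a relation $\partial e_C$ for each circuit. Parallel elements give equal generators. The two definitions agree for central arrangements.

If $H\notin\B$, then $\OS(\B^H)$ is an $\OS(\B)$-module through the algebra homomorphism
\[
\rho_H\colon\OS(\B)\to\OS(\B^H),\qquad
e_K\mapsto\begin{cases}e_{K\cap H}&\text{if }K\cap H\neq\varnothing,\\0&\text{otherwise.}\end{cases}
\]

\begin{Thm}[{Deletion--restriction, \cite[Theorem 3.65]{OT92}}]\label{thm:DR}
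For $H\notin\B$ there is an exact sequence
\[
0\longrightarrow\OS(\B)\longrightarrow\OS(\B\cup\{H\})\longrightarrow\OS(\B^H)(-1)\longrightarrow0.
\]
The first map is the natural one, and the second sends $a+be_H$ to $\rho_H(b)$ for $a,b\in\OS(\B)$.
\end{Thm}

\noindent The formula shows that this is a sequence of $\OS(\B)$-modules.

Finally, each relation $\partial e_C$ is a product of differences of generators. Hence for any element $f$ of $M$, and for any arrangement $\B$, there are isomorphisms of graded algebras
\begin{equation}\label{eq:cone}
\OS(M)\cong\bigl(\OS(M)/(e_f)\bigr)\otimes{\textstyle\bigwedge}\langle e\rangle,
\qquad
\OS(\mathbf c\B)\cong\OS(\B)\otimes{\textstyle\bigwedge}\langle e\rangle,
\end{equation}
with $\deg e=1$; see \cite[Proposition 1.3]{EPY03}.

\section{A counterexample in rank three}\label{sec:three}

We begin with a known change-of-rings principle, for which see \cite[Chapter 2, \S5]{PP05}. Its proof is short enough to give in full.

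\begin{Lm}\label{lm:ascent}
Let $R\to A$ be a homomorphism of graded algebras. If $R$ is Koszul and $\reg_RA\le1$, then $A$ is Koszul.
\end{Lm}

\begin{proof}
Call an $A$-module $N$ \emph{$d$-good} if it vanishes in degrees below $d$ and $\reg_RN\le d$. Such a module is generated by $N_d$ over $R$, and therefore over $A$. This gives an exact sequence of $A$-modules
\[
0\longrightarrow N'\longrightarrow A\otimes_\KK N_d\longrightarrow N\longrightarrow0
\]
in which $N'$ vanishes in degrees at most $d$. The middle term is a sum of copies of $A(-d)$, so \eqref{eq:left} gives $\reg_RN'\le d+1$. Thus $N'$ is $(d+1)$-good. Since $R$ is Koszul, $\KK$ is $0$-good. Iterating the construction from $N=\KK$ produces a linear free resolution over $A$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:B}]
Put $R=\OS(\B)$, write $\A-\B=\{H_1,\dots,H_m\}$, and let $\B_i=\B\cup\{H_1,\dots,H_i\}$. By (i), a nonempty intersection $H_j\cap H_i$ with $j<i$ equals $K\cap H_i$ for some $K\in\B$. Hence $(\B_{i-1})^{H_i}=\B^{H_i}$, and Theorem~\ref{thm:DR} gives exact sequences of $R$-modules
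\begin{equation}\label{eq:step}
0\longrightarrow\OS(\B_{i-1})\longrightarrow\OS(\B_i)\longrightarrow\OS(\B^{H_i})(-1)\longrightarrow0,
\qquad e_{H_i}\mapsto1.
\end{equation}
By (ii), the right-hand terms have regularity at most $1$. Since $\OS(\B_0)=R$, induction using \eqref{eq:middle} gives $\reg_R\OS(\A)\le1$. Now apply Lemma~\ref{lm:ascent}.
\end{proof}

The simplest case of the theorem recovers the classical facts about strictly linear fibrations; compare \cite{Ter86,SY97}.

\begin{Cor}\label{cor:graphs}
Let $\B$ be an arrangement in $\CC^n$. Let $f_1,\dots,f_m$ be distinct affine functions on $\CC^n$ such that each set $\{f_i=f_j\}$, $i\ne j$, is empty or belongs to $\B$. Let $\A$ be the arrangement in $\CC^n\times\CC$ consisting of the hyperplanes $K\times\CC$ for $K\in\B$ and the graphs $H_i$ of the $f_i$. Then $\OS(\A)$ is a free $\OS(\B)$-module with basis $1,e_{H_1},\dots,e_{H_m}$. If $\OS(\B)$ is Koszul, then so is $\OS(\A)$.
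\end{Cor}

\begin{proof}
Identify $\B$ with the subarrangement $\{K\times\CC\mid K\in\B\}$, which has the same Orlik--Solomon algebra. Condition (i) holds by hypothesis. The projection $H_i\to\CC^n$ identifies $\B^{H_i}$ with $\B$, so $\rho_{H_i}$ is an isomorphism. Thus $\OS(\B^{H_i})$ is free of rank one. This gives (ii), and the sequences \eqref{eq:step} split to give the basis.
\end{proof}

We now turn to the example. Let $\D$ consist of the eight lines
\[
x=0,\pm1,\qquad y=0,\pm1,\qquad y=\pm x
\]
in $\CC^2$, and let $H=\{x=2\}$ and $H'=\{y=2\}$; see Figure~\ref{fig:lines}. The cone over $\D$ is the Coxeter arrangement of type $B_3$, and the cone over $\D\cup\{H,H'\}$ is $\A_3$. The interchange of $x$ and $y$ preserves $\D$ and swaps $H$ with $H'$.

\begin{figure}[ht]
\centering
\begin{tikzpicture}[scale=0.8]
\foreach \c in {-1,0,1}{\draw (\c,-2.8)--(\c,2.8); \draw (-2.8,\c)--(2.8,\c);}
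\draw (-2.8,-2.8)--(2.8,2.8);
\draw (-2.8,2.8)--(2.8,-2.8);
\draw[very thick,dashed] (2,-2.8)--(2,2.8) node[above]{$H$};
\draw[very thick,dashed] (-2.8,2)--(2.8,2) node[right]{$H'$};
\fill (2,0) circle (3pt);
\fill (2,1) circle (3pt);
\fill (2,-2) circle (3pt);
\end{tikzpicture}
\caption{The arrangement $\D$, the two added lines, and three double points on $H$.}
\label{fig:lines}
\end{figure}

\begin{Prop}\label{prop:koszul}
The algebra $\OS(\A_3)$ is Koszul.
\end{Prop}

\begin{proof}
Let $T$ be the Orlik--Solomon algebra of the three points $0,\pm1$ in $\CC$. It is Koszul by Corollary~\ref{cor:graphs}, applied to the empty arrangement in $\CC^0$. Any two of the five functions $0,\pm1,\pm x$ can agree only at one of these points. By the corollary again, $R=\OS(\D)$ is Koszul, and it is free over $T$ with basis $1,e_1,\dots,e_5$, where the $e_i$ correspond to the five nonvertical lines.

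These five lines meet $H$ in five distinct points, with $y=0,\pm1,\pm2$, while the vertical lines miss $H$. So $\rho_H$ kills $T_+$ and sends $1,e_1,\dots,e_5$ to a $\KK$-basis of $\OS(\D^H)$. It follows that
\[
\OS(\D^H)\cong R/RT_+=R\otimes_T\KK
\]
as $R$-modules. By graded-commutativity, $R$ is also free as a right $T$-module. Applying $R\otimes_T-$ to a linear free resolution of $\KK$ over $T$ therefore gives a linear free resolution of $\OS(\D^H)$ over $R$. By symmetry, $\OS(\D^{H'})$ has one as well.

The lines $H$ and $H'$ meet at $(2,2)$, which lies on the line $y=x$ of $\D$. Theorem~\ref{thm:B} now shows that $\OS(\D\cup\{H,H'\})$ is Koszul. By \eqref{eq:cone}, $\OS(\A_3)$ is free over this algebra on generators of degrees $0$ and $1$, so it is Koszul by Lemma~\ref{lm:ascent}.
\end{proof}

\begin{Prop}\label{prop:nonss}
The arrangement $\A_3$ is not supersolvable.
\end{Prop}

\begin{proof}
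View $\A_3$ as eleven lines in the projective plane. A modular flat of rank $2$ would be an intersection point $p$ joined to every other intersection point by a line of the arrangement.

The points $(2,0)$, $(2,1)$, $(2,-2)$ of $H$ are double points. The second lines through them are $y=0$, $y=1$ and $y=-x$, which have no common point, even at infinity. Hence $p$ lies on $H$. By symmetry it lies on $H'$, so $p=(2,2)$. But none of the three lines through $(2,2)$ contains the intersection point $(1,0)$.
\end{proof}

\section{A construction using braid arrangements}\label{sec:braid}

\begin{proof}[Proof of Theorem~\ref{thm:A}]
The forms defining $\A_r$ are rational and include the coordinates, so $\A_r$ is defined over $\QQ$ and has rank $r$.

The arrangement $\A_{r+1}$ arises from $\A_r$ by adding the graphs of the functions $0,x_1,\dots,x_r$. Any two of these functions agree on a hyperplane of $\A_r$. Proposition~\ref{prop:koszul} and Corollary~\ref{cor:graphs} therefore show, by induction, that $\OS(\A_r)$ is Koszul for all $r\ge3$.

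The forms of $\A_r$ in the span of $x_1,x_2,x_3$ are exactly those of $\A_3$. So the lattice of $\A_3$ is an interval in that of $\A_r$, and $\A_r$ is not supersolvable by Proposition~\ref{prop:nonss}.

For roundness we argue as in \cite[Proposition 2.2]{LLM26}. Suppose that every form of $\A_r$ lies in one of two proper subspaces $U,W$ of $(\CC^r)^*$. Choose $x_i\notin U$ and $x_j\notin W$. Then $x_i\in W$ and $x_j\in U$, so $i\ne j$ and $x_i-x_j$ lies in neither subspace. This is a contradiction. Hence $\A_r$ is round, and so irreducible.
\end{proof}

\section{Modular flats and truncations}\label{sec:modular}

Let $M$ be a loopless matroid on $E$ with a nonempty modular flat $F$. The flats of $M$ that contain $F$ or avoid it are the flats of a matroid $\overline T_F(M)$ on $E$, the \textbf{complete principal truncation} \cite[Proposition 5.14]{Bry75}. Our proof of Theorem~\ref{thm:C} follows the outline of \cite[\S3]{LLM26}, but replaces both uses of Terao's decomposition theorem by direct arguments. The first lemma is the part of that theorem \cite[Theorem 3.8]{Ter86} that we need.

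\begin{Lm}\label{lm:free}
The algebra $\OS(M)$ is a free $\OS(M|_F)$-module.
\end{Lm}

\begin{proof}
We induct on $|E|$, and may assume that $M$ is simple and $F\ne E$. Choose $h\notin F$. The matroid form of Theorem~\ref{thm:DR} (see \cite[Proposition 2.2]{EL25}) is the exact sequence of $\OS(M\backslash h)$-modules
\[
0\longrightarrow\OS(M\backslash h)\longrightarrow\OS(M)\longrightarrow\OS(M/h)(-1)\longrightarrow0.
\]
The flat $F$ is modular in $M\backslash h$, and $F'=(F\vee h)-h$ is modular in $M/h$ \cite[Proposition 3.8 and Corollary 3.9]{Bry75}. For $x\in F'$, modularity shows that the line $x\vee h$ meets $F$. So each element of $F'$ is equal or parallel in $M/h$ to an element of $F$. As $(M/h)|_F=M|_F$, the natural map $\OS(M|_F)\to\OS((M/h)|_{F'})$ is an isomorphism. By induction the two outer terms are free over $\OS(M|_F)$, and hence so is the middle one.
\end{proof}

\begin{Lm}\label{lm:quotient}
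For $f\in F$, we have $\OS(M)/(e_x\mid x\in F)\cong\OS(\overline T_F(M))/(e_f)$.
\end{Lm}

\begin{proof}
Let $N$ be either $M$ or $\overline T_F(M)$. We claim that $\OS(N)/(e_x\mid x\in F)$ is the exterior algebra on $E-F$ modulo
\begin{enumerate}
\item[(a)] the $e_D$ for sets $D\subseteq E-F$ whose closure meets $F$, and
\item[(b)] the $\partial e_C$ for circuits $C$ whose closure avoids $F$.
\end{enumerate}
Indeed, set $e_x=0$ for $x\in F$ in the relations $\partial e_C$. If $|C\cap F|\ge2$, the relation vanishes. If $C\cap F=\{x\}$, it becomes $\pm e_{C-x}$, and these monomials generate the same ideal as (a). If $C$ avoids $F$ but its closure does not, then every term of $\partial e_C$ is of type (a). The remaining relations are those in (b).

This presentation depends only on the flats that avoid $F$, which are the same for the two choices of $N$. Finally, $F$ has rank one in $\overline T_F(M)$, so there $e_x=e_f$ for all $x\in F$.
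\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:C}]
An algebra retract of a Koszul algebra is Koszul, by functoriality of $\Tor$. Put $A=\OS(M)$, $R=\OS(M|_F)$ and $Q=A\otimes_R\KK$. By Lemma~\ref{lm:quotient} and \eqref{eq:cone}, $\OS(\overline T_F(M))\cong Q\otimes\bigwedge\langle e\rangle$. This algebra retracts onto $Q$ and has regularity $1$ over $Q$, so it is Koszul if and only if $Q$ is.

Killing the $e_x$ with $x\notin F$ retracts $A$ onto $R$, because no circuit has exactly one element outside a flat. We may therefore assume that $R$ is Koszul, and must show that $A$ is Koszul if and only if $Q$ is. By Lemma~\ref{lm:free}, applying $A\otimes_R-$ to a linear resolution of $\KK$ gives a linear resolution of $Q$ over $A$.

If $A$ is Koszul, then so is $Q$ by Lemma~\ref{lm:ascent}. Conversely, suppose that $\KK$ has a linear resolution $P_\bullet$ over $Q$. Then $\reg_AP_i\le i$, so $\Tor^A_{n-i}(\KK,P_i)_j=0$ for all $i$ whenever $j>n$. Dimension shifting along $P_\bullet$ gives $\Tor^A_n(\KK,\KK)_j=0$ for $j>n$, so $A$ is Koszul.
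\end{proof}

\section{Questions}\label{sec:questions}

The arguments of Section~\ref{sec:three} apply to arrangements over any ground field, and in characteristic $2$ they give a smaller example. Take for $\D$ the six lines of the affine plane over $\mathbb F_2$, and add the lines $x=t$ and $y=t$, where $t\in\mathbb F_4-\mathbb F_2$. The proof of Proposition~\ref{prop:koszul} goes through with the two points $0,1$ and the four functions $0,1,x,x+1$. The proof of Proposition~\ref{prop:nonss} goes through with the double points $(t,0)$, $(t,1)$, $(t,t+1)$. The cone is thus a non-supersolvable matroid on nine elements with a Koszul Orlik--Solomon algebra. It contains the Fano plane, so it is not realizable over $\CC$.

\begin{Qst}
Is there a complex counterexample to Question~\ref{q:SY} with fewer than eleven hyperplanes?
\end{Qst}

\end{document}
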